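# FINDING A SHORTEST ENCLOSING CURVE IN TIME $2^{O(\sqrt{k\log n})}\,n^{O(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Colin de Verdière, Frati, Lubiw, and Rote gave an $O(3^kn^3)$ algorithm for finding a closed curve that encloses $k$ required polygons and minimizes its length plus the penalties of the other enclosed polygons. We reduce the runtime to $2^{O(\sqrt{k\log n})}n^{O(1)}$. In particular, the base 3 can be replaced by any constant greater than 1.

For the version in plane graphs we obtain $2^{O(\sqrt{k\log(2+n/k)})}n^{O(1)}$, and the same bound follows for planar Steiner trees. The algorithms are deterministic and allow arbitrary positive weights.

An asymptotically smaller exponent for graphs would beat row-by-row dynamic programming for constraint problems on a square grid. A runtime of $2^{o(k)}n^{O(1)}$ would imply FPT = W[1].

## 1 Introduction

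### 1.1 Problem statement and results

We study the enclosure problem of Biedl et al. [1], in which one closed curve must surround a few prescribed objects and pays for every other object that it surrounds. It comes in two versions.

**The Geometric Setting** (Geometric-Enclosure-with-Penalties).

**Input.** Simple polygons with disjoint interiors and $n$ vertices in total. Of these, $k\ge1$ are *required*. Each of the others has a *penalty* in $[0,\infty]$.

**Output.** A weakly simple polygon that avoids the polygon interiors, encloses the required polygons, and minimizes its length plus the enclosed penalties.

**Theorem 1.1.** *Geometric-Enclosure-with-Penalties can be solved on a real RAM in $2^{O(\sqrt{k\log n})}n^{O(1)}$ time. This is at most $(1+\varepsilon)^k n^{O(1/\varepsilon)}$ for every $0<\varepsilon\le1$.*

The same bound holds for the common generalization Enclosure-with-Penalties of [1, Theorem 3.1].

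**The Graph Setting** (Graph-Enclosure-with-Penalties).

**Input.** A simple connected plane graph $G$ with $n$ vertices and positive edge weights. Among its bounded faces, $k\ge1$ are required and the others have penalties in $[0,\infty]$.

**Output.** A weakly simple closed walk that encloses the required faces and minimizes its weight plus the enclosed penalties.

**Theorem 1.2.** *Graph-Enclosure-with-Penalties can be solved deterministically in time*
$$2^{O(\sqrt{k\log(2+n/k)})}\,n^{O(1)}.$$
*Weights and penalties are only added, subtracted, and compared.*

The previous bound in both settings is $O(3^kn^3)$ [1]. Ours is smaller once $k\ge C\log n$ for a suitable constant $C$. Below this threshold both are polynomial.

**Lower bounds.** The lower bound in [1] assumes the Exponential Time Hypothesis, which recent manuscripts report to be false [4, 16]. Section 8 excludes time $2^{o(k)}n^{O(1)}$ assuming only FPT ≠ W[1]. It also shows that the exponent in Theorem 1.2 is optimal unless dynamic programming on grids can be improved.

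### 1.2 Our approach

The algorithm of [1] glues triangles together and considers every subset of the required objects. We compute a much smaller family of subsets that suffices.

1. Two optimal curves for different requirements can be chosen to cross $O(k)$ times. By adding requirements one at a time, we get a reference cycle through the required objects that the next optimal curve crosses $O(k)$ times.
2. Recording these crossings directly takes $O(\log k)$ bits each, which is too much. We show that large, locally optimal bundles of parallel arcs cannot cross each other. This yields a computable encoding with $O(1)$ bits per crossing on average.
3. With $L\approx\log(2+n/k)$, the optimal curve splits into $O(k/L)$ pieces of $O(L)$ bits each. A planar separator meets only $O(\sqrt{k/L})$ pieces, so $O(\sqrt{kL})$ bits describe the required objects inside it.

### 1.3 Related work

**Steiner trees.** The graph version contains planar Steiner Tree [1, Section 13]. In general graphs, the $3^kn^{O(1)}$ bound for Steiner Tree [8] was improved to $(2+\varepsilon)^kn^{f(\varepsilon)}$ [10], and to $2^kn^{O(1)}$ for small integer weights [2]. For planar graphs with small integer weights, Marx, Pilipczuk, and Pilipczuk [15] achieve $n^{O(\sqrt k)}$. Our lower bound adapts their gadgets; see also [12].

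**Techniques.** Restricting a dynamic program to a precomputed family of subsets is the strategy of Klein and Marx [13] and of [15]. Klein and Marx also prove an $O(k)$ crossing bound for tours. Step 1 is a form of iterative compression [17], and the splitting process in Step 2 is modeled on fractional cascading [3]. Separating a triangulation that contains the unknown solution was used for Euclidean TSP [11]. Counting non-crossing connections along a separator is as in [7].

### 1.4 Overview

Sections 2 and 3 set up the model. Sections 4 and 5 carry out Steps 1 and 2. The algorithm is in Section 6 and its correctness proof in Section 7. Section 8 gives the lower bounds.

## 2 Preliminaries

Logarithms are binary. Throughout, let
$$L=\lceil\log(2+n/k)\rceil,\qquad t=\lceil k/L\rceil,\qquad J=\lceil\log (2t)\rceil .$$
Then $k\le tL$, $\log n=O(L+\log t)$, and $L\sqrt t\le L+\sqrt{kL}$. For Theorem 1.2 it therefore suffices to achieve time $2^{O(L\sqrt t)}n^{O(1)}$.

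A *carving* of a graph is a tree with inner degree 3 whose leaves are the vertices of the graph. Each tree edge defines a cut. The *width* is the largest weight of such a cut. We use four known results.

- **(A)** Graph-Enclosure-with-Penalties can be solved in $O(3^kn^3)$ time [1, Theorem 1.2].
- **(B)** The vertices of an $m$-vertex planar graph of maximum degree 3 can be partitioned, in polynomial time, into sets of size at most $r$ with $O(m/\sqrt r)$ edges between different sets [9].
- **(C)** A planar graph without a $g\times g$ grid minor has treewidth $O(g)$ [18].
- **(D)** A 2-connected graph with nonnegative integer edge weights has a minimum-width carving in which both sides of every cut are connected [20].

To break ties, we use weights that are vectors, ordered lexicographically. Algorithm (A) accepts such weights because it only adds, subtracts, and compares them. This amounts to running it on polynomials in a sufficiently small positive number.

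## 3 Our Framework: Curves in a Triangulation

We work in the cross-metric model [5]. Given a graph on the sphere, *curves* avoid its vertices and cross its edges transversally, finitely often. The weight $w(C)$ is the total weight of the crossed edges, with multiplicity.

Weakly simple closed walks in $G$ correspond to simple closed curves with respect to the dual $G^*$. The order of crossings along a dual edge is the order of the parallel copies of the primal edge. A face is enclosed exactly when the curve separates its dual vertex from that of the outer face.

By duality, (A) solves the following problem in time $3^q$ times a polynomial. We are given a connected multigraph on the sphere with positive edge weights, vertex penalties, $q\ge1$ required vertices, and at least one forbidden vertex. We seek a simple closed curve separating required from forbidden vertices that minimizes its weight plus the penalties on the required side. To apply (A), subdivide the dual to make it simple, use one forbidden vertex as the outer face, and give the others penalty $\infty$.

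An **arena** is a straight-line triangulation with $O(n)$ vertices and bounded degree whose outer boundary is a triangle $\Omega$. It has positive edge weights and finite nonnegative vertex penalties $\pi$. Curves lie in the interior of $\Omega$.

An **instance** $(R,X)$ consists of disjoint sets of required and forbidden inner vertices, with $R\neq\emptyset$. A **solution** is a simple closed curve enclosing $R$ and no vertex of $X$. Its cost $c$ is its weight plus the enclosed penalties.

An arc within a triangle is *normal* if it joins two different sides. A system of disjoint normal arcs in a triangle is determined, up to sliding endpoints, by the numbers of endpoints on the three sides.

**Lemma 3.1.** *(a) In any plane graph, a simple closed curve can be made to cross each edge at most twice, without changing the enclosed vertices or increasing any crossing number.*

*(b) An optimal solution in an arena consists of normal arcs and crosses each edge at most twice.*

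*Proof.* (a) Take three consecutive crossings on an edge. Cut the curve at the first two and join the loose ends on each side of the edge. These two crossings have opposite directions, so we obtain two closed curves, one through each new turn. The third strand belongs to one of them. Splice the turn of the other into this strand, next to the edge. The result is one simple curve with two fewer crossings and the same winding parities at all vertices. Repeat.

(b) Weights are positive, so (a) gives the bound of two. An innermost non-normal arc could be pushed across its edge, saving two crossings. ∎

Fix two **portals** in the interior of each inner edge. An **allowed segment** is a directed segment between portals on different sides of a triangle. Its weight is that of the edge containing its head. By Lemma 3.1, an optimal solution can be drawn as a simple polygon of allowed segments.

The next lemma is the analogue of [1, Lemma 5.2].

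**Lemma 3.2.** *Let $C$ be an oriented closed curve, possibly self-crossing. Suppose its winding number is 1 on $R$, 0 on $X$, and nonnegative at every vertex. Then $C$ can be converted in polynomial time into a solution of cost at most*
$$c(C):=w(C)+\sum_v \operatorname{wind}(C,v)\,\pi(v).$$

*Proof.* Perturb $C$ so that its self-intersections are transversal double points off the edges. At each one in turn, choose the smoothing that leaves a single closed curve. This preserves the weight and the winding parities. The resulting simple curve encloses exactly the vertices at which $C$ has odd winding number. ∎

To *complete* a simple connected plane graph with a triangular outer face, treat each inner face as follows. If its boundary walk is $v_1\dots v_m$, insert a cycle $u_1\dots u_m$, join $u_a$ to $v_a$ and $v_{a+1}$, and triangulate the cycle by a zigzag. New edges and vertices get weight and penalty zero. This gives a simple triangulation of linear size and preserves bounded degree. We draw it with straight edges [19].

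**Lemma 3.3.** *Graph-Enclosure-with-Penalties reduces in polynomial time to an instance $(R,\emptyset)$ on an arena $H$, where $|R|=k$ and every $r\in R$ has an inner neighbor $\bar r\notin R$.*

*Proof.* Some simple curve encloses exactly the required vertices of $G^*$. By Lemma 3.1(a), the optimum is therefore less than $M=2w(E(G))+1$. Replace infinite penalties by $M$.

Expand each vertex of $G^*$ into a path with edges of weight $M$, with one vertex per incident edge end. One vertex of the path inherits the penalty or requirement. Subdivide every edge twice, giving each part the weight of the whole edge. Attach a small triangle to the path representing the outer face of $G$, and make the empty face of this triangle the outer face. Complete the graph.

Curves of cost less than $M$ avoid the expanded paths, so they correspond to curves of equal cost for $G^*$. Finally, append a coordinate 1 to every edge weight and 0 to every penalty, which makes all weights positive. The completion supplies the neighbors $\bar r$. ∎

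## 4 Optimal Solutions Cross Rarely

We need a crossing bound for whole solutions and also for parts of solutions with prescribed boundary conditions.

Let $Z$ be a cycle of inner vertices of an arena. On the sphere it bounds two closed discs, its *sides*. A **frame** on a side $D$ consists of:

- a nonempty set of disjoint arcs of $Z$, called **ports**, whose endpoints are portals;
- a non-crossing partition of the ports into **groups**;
- a set of forbidden vertices in $D\setminus Z$.

A **filling** is a union $F$ of disjoint closed discs in $D\cap\operatorname{int}\Omega$ that meets $Z$ exactly in the ports and contains no forbidden vertex. In addition, the bipartite multigraph in which every port joins its disc to its group must be a tree. Equivalently, gluing one abstract disc per group to $F$ along the ports must produce a disc.

We write $\partial F$ for the boundary arcs other than the ports. The cost $c(F)$ counts their crossings with edges not on $Z$, plus the penalties in $F\setminus Z$. A filling of an *instance* is the disc bounded by a solution.

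**Lemma 4.1.** *Consider one of the following pairs on a common arena:*

- *two instances, with at most $\kappa$ required or forbidden vertices altogether;*
- *two frames on the same side with the same forbidden vertices, whose ports are pairwise disjoint and number at most $\kappa$ altogether.*

*Let $F'$ be an optimal filling of the second. Among the optimal fillings of the first in general position with $F'$, let $F$ minimize the number of crossings of $\partial F$ and $\partial F'$. Then this number is less than $22\kappa$.*

*Proof.* Assume there is a crossing. Let $A$ and $A'$ be the discs obtained from $F$ and $F'$ by gluing on the group discs, if any. The arcs of $\partial F'\cap F$ cut $A$ into *cells*, whose adjacency graph is a tree $T$. Define $T'$ symmetrically. Both trees have $m$ edges, where $2m$ is the number of crossings.

The components of $F\cap F'$ are cells of both trees. Call them *shared*, and call the other cells *private*. Each tree edge joins a shared cell to a private one.

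Mark every cell containing a port, a required vertex, or a forbidden vertex. At most $\kappa$ cells are marked. For an unmarked cell $Q$, let $a(Q)$ and $a'(Q)$ be the weights of its boundary parts on $\partial F$ and $\partial F'$, and let $\pi(Q)$ be its total penalty.

We will modify $F$ by adding or removing unmarked cells. The new boundary then follows $\partial F'$ along some maximal arcs. Each such arc contains at least two old crossings, and pushing it slightly off $\partial F'$ leaves at most one. Hence every such modification that yields a filling must *strictly* increase $c(F)$. A modification of $F'$ cannot decrease $c(F')$.

*Every leaf of $T$ or $T'$ is marked.* An unmarked leaf $Q$ has one side on each boundary. Rerouting either boundary along the other side gives a filling. The two cost changes are
$$a'(Q)-a(Q)\pm\pi(Q)\quad\text{and}\quad a(Q)-a'(Q)\pm\pi(Q).$$
The sign is minus for a filling that contains $Q$, and at least one filling does. So the changes sum to at most zero, a contradiction.

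*Counting cells.* Call a cell *plain* if it is unmarked and has degree 2. Each tree has at most $\kappa$ leaves, so its nodes of degree at least 3 have total degree at most $3\kappa$. Its non-plain cells thus have total degree at most $5\kappa$. Consequently, each tree has at least $(m-5\kappa)/2$ plain private cells. The shared cells have total degree $m$ in $T$, so there are at most $(m+\kappa)/2$ of them.

Form a multigraph on the shared cells in which each plain private cell is an edge between its two neighbors. If $m\ge11\kappa$, this multigraph has at least as many edges as vertices, so it contains a cycle.

*Exchanging along the cycle.* For an edge $Q$ of the multigraph, put
$$\nu(Q)=\begin{cases}a(Q)-a'(Q)+\pi(Q)&\text{if }Q\subseteq F,\\ a'(Q)-a(Q)+\pi(Q)&\text{if }Q\subseteq F'.\end{cases}$$
Removing $Q$ from its own filling saves $\nu(Q)$. Adding it to the other filling costs $\nu(Q)$. Choose $Q$ on the cycle with maximum $\nu(Q)$, preferring a cell of $F$ in case of ties.

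Suppose $Q\subseteq F$. Removing it splits $A$ into two discs. Another edge $Q'$ of the cycle joins them, and $Q'\subseteq F'$ because $T$ is a tree. Attaching the band $Q'$ gives a disc again, and hence a filling. Its cost changes by $\nu(Q')-\nu(Q)\le0$, a contradiction.

If $Q\subseteq F'$, the symmetric exchange strictly decreases $c(F')$ by the tie rule, again a contradiction. Hence $m<11\kappa$. ∎

## 5 A Short Description of the Optimal Curve

### 5.1 The reference cycle

Let $R=\{r_1,\dots,r_k\}$ and $H$ be as in Lemma 3.3. We solve in turn the instances
$$\mathcal I_i=(\{r_1,\dots,r_i\},\{\bar r_1,\dots,\bar r_i\})\quad(1\le i\le k),\qquad \mathcal I_{k+1}=(R,\emptyset).$$
The first is solved by (A), after contracting the outer triangle to a forbidden vertex. From now on we have an optimal solution $W'$ of $\mathcal I_i$ and want to solve $\mathcal I_{i+1}$.

For $a\le i$, the curve $W'$ crosses $r_a\bar r_a$ an odd number of times, hence exactly once. Pull this crossing along the edge to $r_a$, forming a thin finger. This produces a simple closed curve $Z$ through $r_1,\dots,r_i$. At most one required vertex of $\mathcal I_{i+1}$ is not on $Z$.

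By Lemma 4.1, some optimal solution of $\mathcal I_{i+1}$ crosses $W'$ at most $44k$ times. By Lemma 3.1, each sufficiently thin finger adds at most four crossings. The combinatorial overlay of $H$ and $Z$ does not depend on the thickness of the fingers. So some optimal solution crosses $Z$ at most $48k$ times.

Overlay $Z$ on $H$, subdivide its edges twice, and complete the graph. Since $Z$ has $O(1)$ arcs per triangle, the result $H_Z$ has size $O(n)$ and bounded degree. Give each edge $e$ the weight
$$\bigl(w(e),\ [e\subseteq Z],\ \mathbf 1_e\bigr).$$
Here $w(e)$ is the weight of the edge of $H$ containing $e$, or zero if there is none, and $\mathbf 1_e$ is the unit vector indexed by $e$. Pad the penalties with zeros. Then $H_Z$ is an arena in which the cost of a curve determines all its crossing numbers.

For the analysis, fix an optimal solution $W$ of $\mathcal I_{i+1}$ in $H_Z$, drawn as a counterclockwise polygon of allowed segments. Let $A$ be the disc it bounds. By the choice of weights, $W$ is optimal in $H$ and crosses $Z$ at most $48k$ times. Its subpaths between consecutive crossings are its **chords**.

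### 5.2 Linked intervals

From now on, the forbidden vertices of a frame on $D$ are the vertices of $D\setminus Z$ that are required or forbidden in $\mathcal I_{i+1}$. A **cap** of a filling is a boundary arc that stays in one triangle and joins the two portals of an edge of $Z$.

**Lemma 5.1.** *An optimal filling of a frame is determined by its set of caps, up to sliding crossings along edges. For a frame with $u$ ports, all optimal fillings can be listed in $2^{O(u)}n^{O(1)}$ time.*

*Proof.* All optimal fillings have the same cost, and hence the same crossing numbers. As in Lemma 3.1(b), their only non-normal arcs are caps. So the caps determine the filling. There are at most $2^u$ possible sets of caps, and each can be tested once the crossing numbers are known. It remains to find one optimal filling.

Erase the graph on the other side of $Z$. Draw there disjoint discs, one per group, attached along the ports. This is possible because the partition is non-crossing. Their boundaries form $u$ disjoint arcs joining the port endpoints.

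Around each endpoint, make a short piece of $Z$ into a separate edge, called a *gate*. Thicken the $u$ arcs to bands between gates. Contract each of the $u+1$ remaining regions of that side to a vertex of penalty zero. This vertex is required if the region belongs to a group, and forbidden otherwise. If the exterior of $\Omega$ lies in $D$, contract it and $\partial\Omega$ to a forbidden vertex.

Give the gates weight 1 in a new leading coordinate. Every separating curve crosses every gate. Those that cross each gate exactly once correspond to the fillings, with costs shifted by a constant. Thus (A), with at most $u$ required vertices, finds an optimal filling or shows that no filling exists. ∎

Regard $Z$ as a path from $r_1$ to $r_1$. An *interval* is a subpath with at least one edge, and intervals are *disjoint* if they share no edge. Put $s_j=(j+1)^2$ for $0\le j\le J$.

**Definition 5.2.** Disjoint intervals $I,I'$ are **$(j,D)$-linked** if some frame on $D$ has the following properties. It has at most $s_j^2$ ports, each contained in $I$ or in $I'$. It has a filling, and every optimal filling has at least $8s_j$ boundary arcs from $I$ to $I'$.

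Enlarging intervals, while keeping them disjoint, preserves this relation. A single edge has only two portals, so it is linked to nothing. Enumerating frames and applying Lemma 5.1 computes all these relations in time
$$n^{O(J^4)}=2^{O((L+\log t)\log^4(2t))}=2^{O(L\sqrt t)}.$$

**Lemma 5.3.** *If disjoint intervals $I,K,I',K'$ occur in this cyclic order, then the pairs $I,I'$ and $K,K'$ are not both $(j,D)$-linked.*

*Proof.* Any optimal fillings of two witnessing frames would cross at least $(8s_j)^2=64s_j^2$ times. Lemma 4.1 gives optimal fillings with fewer than $44s_j^2$ crossings. ∎

**Lemma 5.4.** *Partition $Z$ into $p$ intervals, and fix $j$ and $D$. Only $O(s_jp+k/s_j)$ chords of $W$ in $D$ join different intervals that are not $(j,D)$-linked.*

*Proof.* The pairs of different intervals joined by chords in $D$ form an outerplanar graph, so there are at most $2p$ of them.

The chords joining one pair $I,I'$ are linearly ordered. Consecutive ones bound a common face of $D\setminus W$, and these faces lie alternately inside and outside $A$. After discarding at most $8s_j$ chords, we can therefore split them into *runs* of $8s_j$ consecutive chords, such that the first and last chord of a run have $A$ on the side facing the run.

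For a run, let $D'\subseteq D$ be the disc between its first and last chord, and let $F=A\cap D'$. Call the components of $F\cap Z$ its ports. They lie in $I$ and $I'$. Every chord in $D'$ has both ends in $I\cup I'$, so the discs $D'$ are disjoint over all runs of all pairs. Hence only $O(1+k/s_j^2)$ runs have more than $s_j^2$ ports or contain the required vertex off $Z$. It suffices to show that every other run witnesses that its intervals are linked.

Cut $A$ along the ports of $F$. Group the ports according to the part outside $F$ that they bound. These parts are disjoint discs outside the interior of $D'$, so the partition is non-crossing. We obtain a frame, and $F$ fills it because $A$ is a disc.

Let $F^*$ be any filling of this frame. Glue it abstractly to the parts of $A$ outside $F$. The tree condition makes the result a disc. Its boundary is therefore a single closed curve $C$, which may cross itself in the plane.

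At a vertex off $Z$, the winding number of $C$ is the indicator of $A\setminus F$ plus the indicator of $F^*$. At vertices on $Z$ it equals that of $W$. So Lemma 3.2 applies, and
$$c(W)\le c(C)=c(W)-c(F)+c(F^*).$$
The inequality is strict if $F^*$ has a cap, since pushing the cap across $Z$ makes $C$ cheaper.

Thus $F$ is optimal and no optimal filling has a cap. By Lemma 5.1, $F$ is the only optimal filling. It has $8s_j$ arcs from $I$ to $I'$, as needed. ∎

### 5.3 The guide graph

Given partitions $\mathcal P_0,\dots,\mathcal P_J$ of $Z$ into intervals, define a multigraph $\Gamma$ whose level-$j$ nodes are the intervals of $\mathcal P_j$. Two nodes on level $j$ are joined once for each side $D$ on which they are $(j,D)$-linked. Nodes on consecutive levels are joined if their intervals share an edge.

**Lemma 5.5.** *Given the linked pairs, we can compute in polynomial time partitions such that $|\mathcal P_j|=O(k/2^j)$, the vertices $r_1,\dots,r_i$ are division points of $\mathcal P_0$, and $\Gamma$ has maximum degree at most 30.*

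*Proof.* Initially, divide level 0 at $r_1,\dots,r_i$ and leave the other levels undivided. Consider the potential
$$\Phi=\sum_{j=0}^J2^j\sum_{I\in\mathcal P_j}\max\{0,\deg I-17\}.$$
By Lemma 5.3, the edges within level 0 form two outerplanar graphs. So initially $\Phi=O(k)$.

Say that a subinterval of a node $I$ *inherits* an edge at $I$ if the relation defining that edge also holds for the subinterval. When $I$ is split, every edge from a part to another node is inherited.

If $I$ is split into two consecutive parts, at most one edge to each neighboring level is inherited by both. By Lemma 5.3, at most one edge for each side $D$ is inherited by both. So at most four edges are duplicated. For $I$ on level $j$, this raises the contribution of the other nodes to $\Phi$ by at most $(2+2+\frac12)2^j$.

Suppose $I$ has degree $d>30$. Take its shortest prefix that inherits at least 16 edges. Split $I$ into three parts: this prefix without its last edge, that last edge, and the remainder if it is nonempty. They inherit at most $15$, $2$, and $d-12$ edges, respectively. At most two new edges join the first and third parts. So their degrees are at most $17$, $2$, and $d-10$.

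The contribution of $I$ drops by at least $10\cdot2^j$, while the two splits add at most $9\cdot2^j$ elsewhere. Each step on level $j$ thus lowers $\Phi$ by at least $2^j$, so there are $O(k/2^j)$ such steps. As $2^J\le4k$, the size bound follows. ∎

Fix this graph $\Gamma$, which has $O(k)$ nodes. For a chord, let $j$ be the lowest level on which its ends lie in equal or adjacent nodes. If there is no such level, set $j=J+1$ and call the chord **wild**. Its **load** is $2j+1$. The level-0 nodes at the ends of a non-wild chord are joined in $\Gamma$ by a walk of length at most its load.

Let $n_j$ count the chords whose ends lie in distinct, nonadjacent nodes on level $j$. By Lemmas 5.4 and 5.5, the total load is at most
$$48k+2\sum_{j=0}^Jn_j=O\Bigl(k+\sum_{j\ge0}\frac{(j+1)^2k}{2^j}+\sum_{j\ge0}\frac{k}{(j+1)^2}\Bigr)=O(k).\tag{1}$$

## 6 Dynamic Programming Algorithm

### 6.1 Stretches and signatures

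Apply (B) to the dual of $H_Z$ to partition its triangles into **blocks** of size at most $2^{4L}$. The edges between different blocks and the three outer edges are the **border edges**. There are $O(1+n/2^{2L})=O(t)$ of them.

A *point* is a vertex or portal of $H_Z$. Two points are **near** if they lie in a common closed block. Since degrees are bounded, each point is near $2^{O(L)}$ points.

Declare $O(t)$ segments of $W$ to be **breaks**, as follows. First take one arbitrary segment and all segments with an end on a border edge. Then go around $W$ from a break, adding up the loads of the chords. Whenever the sum exceeds $L$, declare a segment of the last chord a break and reset the sum. By (1), this happens $O(t)$ times.

A **stretch** is any subpath of $W$ without breaks. It lies in one block, and the chords that it contains entirely have total load at most $L$.

To avoid degeneracies, let $\hat v$ and $\hat Z$ be the translates of a vertex $v$ and of $Z$ by a fixed generic infinitesimal vector. Then $W$ crosses $\hat Z$ once near each of its crossings with $Z$, and nowhere else.

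The points $\hat r_1,\dots,\hat r_i$ divide $\hat Z$ into $i$ arcs. The **signature** of a polygonal path is the vector in $\mathbb F_2^i$ of its crossing parities with these arcs. Signatures add under concatenation.

For a simple closed curve, the signature tells whether consecutive points $\hat r_a$ along $\hat Z$ lie on the same side. At most one required vertex is off $Z$. So a signature leaves at most four possibilities for the set of required vertices $r$ with $\hat r$ enclosed.

**Lemma 6.1.** *Without knowing $W$, we can compute in polynomial time, for every point $p$, a list $\Sigma(p)$ of $2^{O(L)}$ vectors. It contains the signature of every stretch ending at $p$ and of every segment from $p$ to a near point.*

*Proof.* List the signatures of the segments and the zero vector directly.

Consider a stretch that ends at $p$ and crosses $\hat Z$. Its crossings correspond to consecutive crossings of $W$ with $Z$, and it contains the chords between them. Let $S$ consist of the level-0 nodes of these crossings and the nodes on the connecting walks of the non-wild chords.

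Then $|S|\le L+1$. There are at most $L/J$ wild chords, so $\Gamma[S]$ has at most $1+L/J$ components. One component contains the level-0 node of a portal near $p$.

We enumerate all such sets by first choosing one node per component. There are $2^{O(L)}$ choices for the node near $p$. The others form an unordered set of at most $L/J$ among $O(tL)$ nodes. The number of these sets is at most
$$(O(tJ))^{L/J}=2^{O(L)},$$
because $t\le2^J$. Now recover $S$ by graph search, guessing at each visited node which neighbors belong to $S$. This gives at most $2^{30(L+1)}$ possibilities.

Finally, guess which level-0 intervals in $S$ are crossed an odd number of times, in at most $2^{L+1}$ ways. Each lies within one of the $i$ arcs, so this determines the signature. ∎

### 6.2 Dynamic programming recursion

A **partial solution** consists of:

- a multiset of counterclockwise triangles with corners at points, covering $\hat v$ at most once for each required $v$ and never for a forbidden $v$;
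- a collection of walks of allowed segments, which is either one closed walk or a possibly empty set of open walks with pairwise distinct endpoints.

Its cost is the weight of its walks plus, for each triangle, the penalties of the vertices $v$ with $\hat v$ inside. Its **type** is the triple $(\mu,\rho,B)$, where:

- $\mu$ is the formal sum of the triangle boundaries minus the walks, with the rule $qp=-pq$ for directed segments;
- $\rho$ is the set of (start, end) pairs of the walks, or the symbol *closed*;
- $B$ is the set of covered required vertices.

The sum $\mu$ generalizes the single "mouth" used in [1].

To *combine* two partial solutions, take their union and concatenate walks wherever an end of one is the start of another. This is permitted if the result is a partial solution. Costs add. The two types determine whether the combination is permitted and what type it has.

Let $\gamma$ be the absolute constant of Lemma 7.1 below. The family $\mathcal X$ of **candidate types** is generated by the following choices.

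1. Choose a cyclic sequence of $h\le\gamma\sqrt t$ points $p_1,\dots,p_h$, each near the next.
2. Choose $\sigma_a\in\Sigma(p_a)$ for each $a$, and one of the at most four sets $B$ consistent with the signature $\sum_a\sigma_a$.
3. Let $\mu$ be the sum of a subset of the segments $p_ap_{a+1}$.
4. Let $\rho$ be *closed*, or a set of disjoint ordered pairs of the $p_a$ that is non-crossing in their cyclic order.

Step 1 has $O(n)2^{O(Lh)}$ outcomes, Step 2 has $2^{O(Lh)}$, and Steps 3 and 4 have $2^{O(h)}$. Hence $|\mathcal X|\le n\,2^{O(L\sqrt t)}$.

For each type in $\mathcal X$ and each number $\ell$ of triangles, the algorithm keeps the cheapest partial solution found.

- For $\ell=1$, it tries every triangle with every subset of those of its sides that are allowed segments.
- For $\ell>1$, it tries all combinations of two stored entries whose triangle counts sum to $\ell$.

It continues until $\ell$ is twice the number of points. It then takes the cheapest entry with $\mu=0$, with $\rho$ *closed*, and with $B$ containing all required vertices. It applies Lemma 3.2 to the walk of this entry. The runtime is $|\mathcal X|^2n^{O(1)}$.

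## 7 Correctness Proof

### 7.1 Decomposing the optimal solution

The polygon $W$ and the border edges form a plane straight-line graph. Extend it, without new vertices, to a triangulation $\mathcal T$ of $\Omega$. Every triangle of $\mathcal T$ lies in one block, so the ends of every edge are near.

Call an edge of $\mathcal T$ *light* if it is a segment of $W$ other than a break, and *heavy* otherwise.

**Lemma 7.1.** *There is a rooted binary tree whose leaves are the triangles of $\mathcal T$, with the following property. For each node, the union $U$ of the triangles below it is bounded by a simple cycle. This cycle is a concatenation of at most $\gamma\sqrt t$ heavy edges and stretches, for an absolute constant $\gamma$.*

*Proof.* The dual $\Lambda$ of $\mathcal T$, including the outer face, is cubic and 2-connected. Give its edges weight 1 if heavy and 0 if light.

The light edges form a spanning forest of $\mathcal T$ with $O(t)$ components: the maximal stretches and the ends of the border edges. Deleting their duals from $\Lambda$ therefore leaves a connected plane graph $\Lambda'$ with $O(t)$ faces. A $g\times g$ grid minor needs $(g-1)^2$ independent cycles. By (C), $\Lambda'$ has treewidth $O(\sqrt t)$.

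Take a rooted binary tree decomposition of $\Lambda'$ of this width, and assign each vertex to its highest bag. Assemble the vertices bottom-up: at each node, unite the sets of the children and then add the assigned vertices one by one. Every edge of $\Lambda'$ leaving a set formed at a node has an end in the bag of that node. This gives a carving of $\Lambda$ of width $O(\sqrt t)$.

By (D), there is a carving of width $O(\sqrt t)$ in which both sides of every cut are connected in $\Lambda$. Such cuts are dual to simple cycles of $\mathcal T$. Each of these cycles has $O(\sqrt t)$ heavy edges, and at least one because the light edges form a forest. The parts between them are stretches. Delete the leaf of the outer face and root the tree at its neighbor. ∎

### 7.2 Conclusion of the correctness proof

**Lemma 7.2.** *The algorithm of Section 6 returns an optimal solution of $\mathcal I_{i+1}$.*

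*Proof.* We first show that some final entry costs at most $c(W)$. For a region $U$ of Lemma 7.1, take the triangles of $U$ that lie in $A$, and the segments of $W$ that bound them, joined into maximal walks. This is a partial solution $S_U$. We claim that its type lies in $\mathcal X$.

Let $p_1,\dots,p_h$ be the division points of the concatenation bounding $U$, in counterclockwise order. Consecutive points are near. All required vertices lie in $A$, so $B$ consists of the required $r$ with $\hat r\in U$. By Lemma 6.1, Step 2 generates this set.

A side of a triangle of $S_U$ survives in $\mu$ exactly when it is not on $W$ and the triangle beyond it is outside $U$. So $\mu$ is a sum of heavy edges $p_ap_{a+1}$.

At an endpoint of an open walk of $S_U$, the fan of triangles inside $A$ contains one triangle in $U$ and one outside $U$. Thus an edge of $\mu$ ends there, and the endpoint is some $p_a$. The walks are vertex-disjoint paths in the disc $U$, so their endpoint pairs do not cross. This proves the claim.

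At a leaf, $S_U$ is empty or a base case. At an inner node, it is the combination of the partial solutions of the children, where empty ones can be ignored. By induction, the table has an entry with the type and triangle count of each nonempty $S_U$, at no greater cost. At the root, this is a final entry of cost at most $c(W)$.

Conversely, let $C$ be the closed walk of any final entry. Since $\mu=0$, its winding number at $\hat v$ is the number of triangles covering $\hat v$. Allowed segments avoid vertices, so this is also its winding number at $v$. It is nonnegative, equals 1 at required vertices, and equals 0 at forbidden ones.

After a small perturbation, $C$ crosses at most one edge per visit of a portal. So $c(C)$ is at most the cost of the entry. Lemma 3.2 yields a solution of no greater cost, which for the cheapest entry is optimal. ∎

*Proof of Theorem 1.2.* Apply Lemma 3.3 and solve $\mathcal I_1,\dots,\mathcal I_{k+1}$ in turn. Each round computes the linked pairs, $\Gamma$, $\mathcal X$, and the table in time $2^{O(L\sqrt t)}n^{O(1)}$. Its output is optimal in $H_Z$ and hence in $H$. By Lemma 3.1, it is described by its crossing numbers on $H$, each at most two, so sizes do not grow between rounds. ∎

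*Proof of Theorem 1.1.* We use the reduction noted at the end of [1, Section 13]. Some optimal solution consists of visibility segments between polygon vertices [1, Lemma 6.3]. The overlay of all these segments is a plane graph with $O(n^4)$ vertices in which the input polygons are faces. Give each edge its length and each other face penalty zero. This is an equivalent graph instance with the same $k$, so Theorem 1.2 applies. For Enclosure-with-Penalties, use the prescribed weights in place of lengths. The second bound follows from $2C\sqrt{k\log n}\le\varepsilon k+(C^2/\varepsilon)\log n$ and $2^\varepsilon\le1+\varepsilon$. ∎

## 8 Exponential Lower Bounds

In **Grid Labeling**, each edge of the $N\times N$ grid graph must receive a label in $\{0,1\}^b$. Each grid vertex has a nonempty list of *tiles*, which are the permitted labelings of its incident edges. Row-by-row dynamic programming takes $2^{O(Nb)}$ time. The problem contains Grid Tiling, with $2^b$ polynomial in the input size, and so is W[1]-hard for the parameter $N$ [6, Section 14.4].

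**Theorem 8.1.** *Grid Labeling reduces, in time $(N2^b)^{O(1)}$, to Graph-Enclosure-with-Penalties with $k=\Theta(N^2b)$ and $n=N^22^{O(b)}$. Consequently:*

*(a) A runtime of $2^{k/g(k)}n^{O(1)}$, with $g$ computable, nondecreasing, and unbounded, implies FPT = W[1].*

*(b) A runtime of $2^{o(\sqrt{k\log(2+n/k)})}n^{O(1)}$ solves Grid Labeling in time $2^{o(Nb)}(N2^b)^{O(1)}$.*

*Proof.* As in [1], it suffices to reduce to planar Steiner Tree. Indeed, attach to each terminal a small required triangle with unit edge weights, and give all other bounded faces penalty $\infty$. A solution of finite cost uses every triangle edge, and uses every other edge an even number of times. So the optimum is $3k$ plus twice the Steiner optimum, attained by walking around a tree.

Repeat tiles so that every list has length $m=2^{4b}$. Let $Q$ be a sufficiently large polynomial in $N2^b$.

*Readers.* For each grid vertex and each bit of each incident label, create a *reader*. This is a grid with $m$ horizontal tracks and $m$ columns, one of each per tile. Each track is extended by an entry edge and an exit edge.

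The reader has two *outlets*, for bit values 0 and 1. They lie above it if the label belongs to the upward grid edge, and below it otherwise. Group the columns by the bit value of their tiles, and join the end of each column to the corresponding outlet by an *outlet edge*. Outlets have height 0, and tracks have heights $1,\dots,m$ by distance from them. For a column, let $y$ be the height of the track of the same tile. The weights are as follows.

| Edge | Weight |
|---|---|
| entry or exit edge at height $h$ | $Q^2-Qh+h^2$ |
| other horizontal edge | $Q^2$ |
| column edge between tracks | $2Q-4y$ |
| outlet edge | $Q^3+2Q-4y+2y^2$ |

Concatenate the readers of each grid vertex track by track, and merge the tracks into one vertex at each end. Chain these gadgets along each row. Merge the left ends of all rows into one terminal, and make each right end a terminal.

*Connectors.* For the two readers of the same bit, add an 8-cycle that alternates between their four outlets and four new terminals. Outlets of equal value are opposite, and the edges have weight $Q^4$.

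To keep the graph planar, order the downward-facing readers of each gadget by left, lower, and right grid edge. Connectors for horizontal grid edges are then nested below the row, and those for vertical grid edges run between rows.

*Analysis.* For large $Q$, tree weights compare lexicographically by their coefficients of $Q^4,\dots,Q^0$. We bound these in turn, each time assuming equality in the preceding bounds.

1. Each connector terminal needs an edge. At equality, all of them are leaves.
2. Each connector then needs two outlet edges. At equality, they lead to opposite outlets. So every reader has exactly one outlet edge, and paired readers use the same bit value.
3. No path between row terminals now passes through an outlet. Hence each row is traversed, using at least $m+1$ horizontal edges per reader. At equality, the traversing path contains all horizontal edges used.
4. Suppose this path enters a reader at height $h$ and leaves at height $h'$. Joining it to the outlet uses a vertical edge in every height interval from 0 to $\max(h,h')$. The coefficient of $Q$ is thus at least $2\max(h,h')-h-h'\ge0$. Equality forces $h=h'$, with no height interval used twice. So the path stays on one track, and the vertical edges lie in one column.
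5. The constant coefficient for this reader is then $2(h-y)^2$. It vanishes exactly when the track and column belong to the same tile.

All five bounds are attained exactly when one can choose a tile per grid vertex with matching labels. The sizes are as claimed.

For (b), note that $\sqrt{k\log(2+n/k)}=O(Nb)$. For (a), either $g(k)\ge N^2$, in which case $2^{k/g(k)}=2^{O(b)}$, or $k$ is bounded by a computable function of $N$. Either way we obtain an FPT algorithm for Grid Tiling. ∎

Barriers of type (a) for other problems appear in [14]. Part (b) is relative to Grid Labeling; we do not derive it from FPT ≠ W[1].

## 9 Applications and Open Problems

**Planar Steiner trees.** The first paragraph of the proof of Theorem 8.1, combined with Theorem 1.2, gives the following.

**Corollary 9.1.** *A minimum Steiner tree for $k$ terminals in an $n$-vertex planar graph with arbitrary positive edge weights can be found deterministically in $2^{O(\sqrt{k\log(2+n/k)})}n^{O(1)}$ time.*

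**Many required polygons.** The exponents in Theorems 1.1 and 1.2 have the same order when $k\le n^{1-\delta}$ for a fixed $\delta>0$. For larger $k$, passing to the visibility overlay loses up to a factor of $\sqrt{\log n}$. Does the bound of Theorem 1.2 also hold in the geometric setting?

**The polynomial factor.** The degree of our polynomial is large, and the algorithm of [1] remains preferable for small $k$. It would be interesting to combine our exponent with a cubic dependence on $n$.
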